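\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{[\,#1\,]_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{Cap}

\begin{document}
\title[Semilinear equations on Sasakian manifolds]{A Liouville theorem for critical and subcritical semilinear equations on Sasakian manifolds}
\author{Claude}
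\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of $-\Delta_b u=2n^2F(u)$ on a complete Sasakian manifold of dimension $2n+1$ with nonnegative Tanaka--Webster Ricci curvature, for every continuous $F$ such that $\tau^{-(n+2)/n}F(\tau)$ is nonincreasing. Either the solution is constant, or the manifold is the Heisenberg group and the solution is a Jerison--Lee bubble. Nothing is assumed about the dimension, the volume growth, the energy or the behavior at infinity. The proof rests on a local integral estimate that remains valid at the critical exponent. It is obtained from a new form of the Jerison--Lee identity and from cut-off functions adapted to the solution.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected complete Sasakian manifold of dimension $2n+1$, $n\ge1$, whose Tanaka--Webster Ricci curvature is nonnegative. This assumption is in force throughout the paper; the model case is the Heisenberg group $\HH^n$. We consider the equation
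\begin{equation}\label{eq}
 -\Delta_b u=2n^2F(u)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset M$ is open and $\Delta_bu=u_{\alpha\ba}+u_{\ba\alpha}$ is the sub-Laplacian. Put $Q=2n+2$ and $q^*=\frac{Q+2}{Q-2}=1+\frac2n$. The only condition on the nonlinearity is that
\begin{equation}\label{F}
 F:(0,\infty)\to\mathbb R\ \text{ is continuous and }\ \tau^{-q^*}F(\tau)\ \text{ is nonincreasing.}
\end{equation}
By a positive solution we mean a positive continuous function that satisfies \eqref{eq} in the sense of distributions. Our main result is the following.

\begin{theorem}\label{Thm1}
Let $F$ satisfy \eqref{F} and let $u$ be a positive solution of \eqref{eq} in $\Omega=M$. Then one of the following holds.
\begin{itemize}
\item[(i)] $u$ is a constant, and this constant is a zero of $F$.
\item[(ii)] $M$ is isomorphic to $\HH^n$ as a pseudohermitian manifold, and there are $c,\lambda>0$ such that $F(\tau)=c\,\tau^{q^*}$ for $0<\tau\le\max u$ and, in suitable standard coordinates,
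\begin{equation}\label{bubble}
 u(z,t)=c^{-n/2}\lambda^n\big((\lambda^2+|z|^2)^2+t^2\big)^{-n/2}.
\end{equation}
\end{itemize}
\end{theorem}

In particular, in every dimension $\HH^n$ is the only such manifold on which the CR Yamabe equation, the case $F(\tau)=\tau^{q^*}$, has a positive solution. The theorem also covers $\tau^q$ for every real $q<q^*$, sums such as $\tau^q+\tau^{q^*}$, and nonlinearities that change sign, such as $\tau^q-\tau^{q'}$ with $q\le q^*\le q'$.

Below, balls are taken in the Carnot--Carath\'eodory distance $d$, $\lambda B$ is the ball concentric with $B$ and $\lambda$ times as large, and $|B|$ is the volume of $B$. For subcritical powers we also get local bounds.

\begin{theorem}\label{Thm2}
Let $F(\tau)=\tau^q$ with $1<q<q^*$, and let $u$ be a positive solution of \eqref{eq}. If $B=B(x,r)$ and $\overline{4B}\subset\Omega$, then
\begin{equation}\label{sub}
 \int_Bu^{3q-q^*}\le\frac{C(n)}{q^*-q}\,\frac{|B|}{r^{6}}\Big(\inf_Bu\Big)^{2-\frac2n},
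 \qquad u(x)\le C(n,q)\,r^{-\frac2{q-1}}.
\end{equation}
\end{theorem}

Both theorems come from one integral estimate. It concerns a density $\cM\ge0$, defined in \eqref{M} below, which is essentially a weighted sum of the squares of the Jerison--Lee tensors of $u$.

\begin{theorem}\label{Thm3}
Let $F\ge0$, $F\not\equiv0$, satisfy \eqref{F}, and let $u$ be a positive solution of \eqref{eq}. Suppose that there is a constant $C_0$ such that, for every ball $B$ of radius $r$ with $\overline{2B}\subset\Omega$,
\begin{equation}\label{H}
 F(\tau)\le C_0r^{-2}\tau\qquad\text{for }0<\tau\le\inf_Bu .
\end{equation}
Then every ball $B$ of radius $r$ with $\overline{4B}\subset\Omega$ satisfies
\begin{equation}\label{main}
 \int_B\cM\le C(n,C_0)\,\frac{|B|}{r^{6}}\Big(\inf_Bu\Big)^{2-\frac2n}.
\end{equation}
\end{theorem}

Condition \eqref{H} is automatic for the powers $1<q\le q^*$, and for nonconstant entire solutions. The point of \eqref{main} is that only the infimum of $u$ appears on the right. A nonconstant entire solution has $\inf_{B(x,R)}u\le CR^{-n}$, and $|B(x,R)|\le CR^Q$. So the right side of \eqref{main} is $O(R^{-2})$, and $\cM$ vanishes identically. This leads to alternative (ii).

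Let us recall what was known. On $\HH^n$, Jerison and Lee \cite{JL} proved that the solutions of the CR Yamabe equation with finite energy are the functions \eqref{bubble}. For $F(\tau)=\tau^q$, nonexistence was shown by Birindelli, Capuzzo Dolcetta and Cutr\`i \cite{BCC} when $1<q\le\frac Q{Q-2}$, and by Ma and Ou \cite{MO} in the whole range $1<q<q^*$. The paper \cite{MO} is our starting point, and Theorems \ref{Thm1} and \ref{Thm2} contain its three theorems. At $q=q^*$, the energy assumption was removed for $n=1$ by Catino, Li, Monticelli and Roncoroni \cite{CLMR}. For $n\ge2$ it was replaced by decay or growth conditions in \cite{CLMR} and by Flynn and V\'etois \cite{FV}. The unconditional classification on $\HH^n$, $n\ge2$, was obtained recently by J.~Li \cite{Li} and independently by J.-H.~Li, Y.-L.~Liu and X.-N.~Ma \cite{LLM}; see \cite{Li} for an account of other approaches. The proof in \cite{Li} relies on the Green representation and the conformal group of $\HH^n$. General nonlinearities on $\HH^n$ were treated by Yu \cite{Yu} for cylindrically symmetric solutions.

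On Sasakian manifolds with nonnegative curvature, Catino, Monticelli, Roncoroni and Wang \cite{CMRW} proved the rigidity statement for $F(\tau)=\tau^{q^*}$ when $n=1$, and for $n\ge2$ under additional hypotheses. Zhao \cite{Z1,Z2} studied more general $F$. The rigidity theorems of \cite{Z2} require that $F>0$, that $\tau F'\ge\kappa F$ for a suitable $\kappa$, and that $u\to0$ at infinity; for $n\ge2$ they also require volume and integral growth bounds. Theorem \ref{Thm1} removes all these hypotheses. To our knowledge it is new for $F(\tau)=\tau^{q^*}$ when $n\ge2$, and for general $F$ it is new even on $\HH^n$. We do not use the classification results just quoted.

In Euclidean space, the subcritical and critical Liouville theorems are due to Gidas and Spruck \cite{GS} and to Caffarelli, Gidas and Spruck \cite{CGS}. Theorem \ref{Thm1} is the CR counterpart of the theorem of Y.Y.~Li and Zhang \cite{LZ}, who assume the same monotonicity as in \eqref{F}. For the critical power on Riemannian manifolds with nonnegative Ricci curvature, rigidity in all dimensions has just been proved in \cite{Rie}, through a local sup--inf inequality. We do not prove such a pointwise inequality here; at $q=q^*$ our local information is the integral bound \eqref{main}. Some curvature assumption is needed in Theorem \ref{Thm1}. Indeed, on complex hyperbolic space the radial solutions for $F(\tau)=\tau^q$, $q>1$, with small maximum stay positive, because the bottom of the spectrum is positive, and they lift to the Sasakian line bundle over that space.

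We follow the method of Obata, Jerison--Lee and Ma--Ou, which is to integrate a divergence identity against a cut-off function. There are two new ingredients. The first is algebraic. For general $F$ the Jerison--Lee identity contains a term of no sign, proportional to $q^*F-uF'$, and this is the reason for the lower bound on $F'$ in \cite{Z2}. We remove the term by replacing $F(u)/u$ in the vector field with a weighted average over the lower values of $u$.

The second ingredient concerns the error term, which has the form $\int u^2\Phi^2|\nabla\eta|^2$. Here $\eta$ is the cut-off function, and $\Phi^2$ is a variant of the auxiliary function used in \cite{CLMR,FV,CMRW,Z2}. For a standard $\eta$ this integral can be very large, because $u$ may have many high peaks. We construct $\eta$ by induction on scales so that it is constant on the peaks. The peaks on which $\Phi$ stays moderate are few, and $\nabla \eta$ can avoid them. The cost of going around the others is controlled by $\int\cM$ with a small factor. Apart from the identity, this uses only volume doubling with exponent $Q$ and the Poincar\'e inequality.

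Section 2 contains the notation and the identity. Theorem \ref{Thm3} is proved in Section 3, and Theorems \ref{Thm1} and \ref{Thm2} are deduced from it in Section 4.

\section{A Jerison--Lee identity for general nonlinearities}

Our conventions are those of \cite{JL,MO}. Let $\theta$ be the contact form and $T$ its Reeb field. Choose a local frame $Z_\alpha$ of $T^{1,0}M$ with $d\theta=2i\,\theta^\alpha\wedge\theta^{\ba}$. On $\HH^n$ one takes $Z_\alpha=\partial_{z^\alpha}+i\bar z^\alpha\partial_t$ and $T=\partial_t$. The Webster metric $g_\theta$ is the one for which the $Z_\alpha$ are unitary and $T$ is a unit normal to them. Completeness and volume refer to $g_\theta$. Indices denote Tanaka--Webster derivatives, the index $0$ refers to $T$, and repeated indices are summed. For real $\varphi$, the horizontal gradient satisfies $|\nabla\varphi|^2=2|\partial\varphi|^2=2\varphi_\alpha\varphi_\ba$, and $W^{1,2}$ is the corresponding Sobolev space. Since the torsion vanishes, the commutation rules \cite{Lee} read
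\begin{equation}\label{comm}
\begin{gathered}
 f_{\alpha\beta}=f_{\beta\alpha},\qquad f_{\alpha\bb}-f_{\bb\alpha}=2i\delta_{\alpha\bb}f_0,\qquad f_{0\alpha}=f_{\alpha0},\qquad f_{0\alpha\bb}=f_{\alpha\bb0},\\
 f_{\alpha\bb\bar\gamma}=f_{\alpha\bar\gamma\bb},\qquad
 f_{\alpha\beta\ba}=f_{\alpha\ba\beta}+2if_{0\beta}+R_{\beta\bar\gamma}f_\gamma .
\end{gathered}
\end{equation}
By subelliptic regularity \cite{FS,RS}, a positive solution of \eqref{eq} lies in the Folland--Stein space $S^{2,p}_{loc}$ for all $p<\infty$. In particular $\nabla u$ is continuous. If $F$ is smooth, so is $u$.

In this section $F\ge0$, $F\not\equiv0$, satisfies \eqref{F}, and $F(\tau)/\tau$ is bounded near $0$. Put $h(\xi)=e^{-n\xi}F(e^{n\xi})$, so that $e^{-2\xi}h(\xi)$ is nonincreasing, and define
\begin{equation}\label{htilde}
 \tilde h(\xi)=(n+3)\int_0^\infty e^{-(n+1)y}\,h(\xi-y)\,dy,\qquad \ell=\tilde h-h .
\end{equation}
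Since $h(\xi-y)\ge e^{-2y}h(\xi)$, we have $\ell\ge0$. Moreover $\tilde h$ is positive and of class $C^1$, and
\begin{equation}\label{ode}
 \tilde h'=2\tilde h-(n+3)\ell .
\end{equation}
Thus $e^{-2\xi}\tilde h(\xi)$ is nonincreasing too.

Write $u=e^{nf}$. From now on $h,\tilde h,\ell$ are evaluated at $f$ unless an argument is shown. Set
\[
 \sigma=|\partial f|^2,\quad s=\sigma+h,\quad \tilde s=\sigma+\tilde h,\quad g=s-if_0,\quad\tilde g=\tilde s-if_0 .
\]
Then \eqref{eq} becomes
\begin{equation}\label{feq}
 f_{\alpha\ba}=-ng .
\end{equation}
The Jerison--Lee tensors are
\begin{gather*}
 D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad E_{\alpha\bb}=f_{\alpha\bb}+g\delta_{\alpha\bb},\qquad G_\alpha=if_{0\alpha}+gf_\alpha,\\
 D_\alpha=D_{\alpha\beta}f_\bb,\qquad E_\alpha=E_{\alpha\bb}f_\beta .
\end{gather*}
The tensor $E_{\alpha\bb}$ is Hermitian and trace free. We abbreviate
\[
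 S_\alpha=D_\alpha+E_\alpha,\qquad U_\alpha=D_\alpha-E_\alpha,\qquad V_\alpha=\ell f_\alpha,
\]
and write $\langle A,B\rangle=\re A_\alpha B_\ba$, where $B_\ba=\overline{B_\alpha}$. The three main objects are
\begin{align}
 X_\alpha&=e^{2(n-1)f}\big[\tilde s\,(S_\alpha-nV_\alpha)-if_0(2U_\alpha+3G_\alpha)\big],\label{X}\\
 \cM&=e^{2(n-1)f}\big[\tilde s\,\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2+\ell s\big)+|G|^2\big],\label{M}\\
 \Phi&=e^{-f}|\tilde g| .\label{Phi}
\end{align}

\begin{proposition}\label{identity}
Suppose that $F$ is smooth. Put $k=2h-h'\ge0$ and $\cR=R_{\beta\bar\gamma}f_\gamma f_\bb\ge0$. Then
\begin{equation}\label{JL}
\begin{split}
 e^{-2(n-1)f}\re X_{\alpha,\ba}
 ={}&\tilde s\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2+\cR\big)+|S|^2+3|G|^2+2\langle U,G\rangle\\
 &+\big\langle V,\,2U+3G-(2n+2)S\big\rangle+n(n+2)|V|^2\\
 &+2n\,\ell\tilde s\sigma+n^2\ell\tilde sh+(n-1)k\tilde s\sigma+3nkf_0^2 .
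\end{split}
\end{equation}
\end{proposition}

\begin{remark}
For $F(\tau)=\tau^{q^*}$ we have $\ell=k=0$, and on $\HH^n$ \eqref{JL} is formula (4.2) of \cite{JL}. The important feature of \eqref{JL} is that the derivative of $F$ enters only through the last two terms, which are nonnegative. The computation is arranged as in \cite{MO}.
\end{remark}

\begin{proof}
The definitions and \eqref{ode} give
\begin{equation}\label{first}
\begin{gathered}
 \sigma_\ba=S_\ba+(\bar g-2h)f_\ba,\qquad -if_{0\ba}=G_\ba-\bar gf_\ba,\\
 \tilde s_\ba=S_\ba+\big(\bar g-(n+1)\ell\big)f_\ba .
\end{gathered}
\end{equation}
Put $\sd=f_\ba D_\alpha$, $\se=f_\ba E_\alpha$ and $\sg=f_\ba G_\alpha$, and note that $\se$ is real. Then
\begin{gather*}
 g_\ba=S_\ba+G_\ba-kf_\ba,\qquad g_\alpha=S_\alpha-G_\alpha+(2g-k)f_\alpha,\\
 s_0=2\im\sg+(2s-k)f_0 .
\end{gather*}
From \eqref{comm} and \eqref{feq} we obtain
\begin{align*}
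 D_{\alpha\beta,\ba}&=-ng_\beta+2if_{0\beta}+R_{\beta\bar\gamma}f_\gamma+2ngf_\beta-2(E_\beta-gf_\beta)\\
 &=-nD_\beta-(n+2)E_\beta+(n+2)G_\beta+nkf_\beta+R_{\beta\bar\gamma}f_\gamma,\\
 E_{\alpha\bb,\ba}&=-(n-1)g_\bb,\\
 G_{\alpha,\ba}&=-nig_0+g_\ba f_\alpha-ng^2 .
\end{align*}
For a $(1,0)$-form $Y$ let $\cL(Y)=Y_{\alpha,\ba}+2(n-1)f_\ba Y_\alpha$. The last three formulas yield
\begin{align*}
 \cL(D_\alpha)&=|D_{\alpha\beta}|^2+n\sd-(n+2)\se+(n+2)\sg+nk\sigma+\cR,\\
 \cL(E_\alpha)&=|E_{\alpha\bb}|^2+(n-1)(\se-\bar\sd-\bar\sg+k\sigma),\\
 \im\cL(G)&=-\im(\sd+3\sg)+nkf_0 .
\end{align*}
With $\omega=\sd-3\se+3\sg$, it follows that
\begin{align*}
 \re\cL(S)&=|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2+\cR+\re\omega+(2n-1)k\sigma,\\
 \im\cL(2U+3G)&=-\im\omega+3nkf_0 .
\end{align*}
The left side of \eqref{JL} is $\cL_1+\cL_2+\cL_3$, where, by \eqref{first} and $\ell'=k-(n+1)\ell$,
\begin{align*}
 \cL_1&=\re\cL(\tilde sS)=\tilde s\re\cL(S)+|S|^2+\re\big[(\bar g-(n+1)\ell)(\sd+\se)\big],\\
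 \cL_2&=\re\cL\big(-if_0(2U+3G)\big)\\
 &=-f_0\im\omega+3nkf_0^2+2\langle U,G\rangle+3|G|^2-\re\big[\bar g(2\sd-2\se+3\sg)\big],\\
 \cL_3&=\re\cL(-n\tilde sV)\\
 &=-nk\tilde s\sigma-n\ell\re(\sd+\se)+2n\ell\tilde s\sigma+n(n+2)\ell^2\sigma+n^2\ell\tilde sh .
\end{align*}
Since $\re(\bar g\omega)=s\re\omega-f_0\im\omega$, the terms containing $\sd,\se,\sg$ add up to
\[
 \ell\re\big[\omega-(2n+1)(\sd+\se)\big]=\big\langle V,\,2U+3G-(2n+2)S\big\rangle .
\]
The other terms are those listed in \eqref{JL}.
\end{proof}

The next proposition records what will be used later. It does not require $F$ to be smooth.

\begin{proposition}\label{ineq}
The functions $f_0$ and $\Phi$ belong to $W^{1,2}_{loc}(\Omega)$, and $\cM\in L^1_{loc}(\Omega)$. There is $C=C(n)$ such that
\begin{equation}\label{gradPhi}
 u^2|\nabla\Phi|^2\le C\cM\quad\text{a.e.,}
\end{equation}
and such that every Lipschitz function $\eta$ with compact support in $\Omega$ satisfies
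\begin{equation}\label{cacc}
 \int\eta^2\cM\le C\int u^2\Phi^2|\nabla\eta|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: smooth $F$.} We have
\[
 \tilde s\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)\ge|D_\alpha|^2+|E_\alpha|^2=\tfrac12\big(|S|^2+|U|^2\big),
 \qquad \ell\tilde s\sigma\ge|V|^2 .
\]
Therefore the right side of \eqref{JL} is at least
\[
 P+\Big[\tilde s\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)-\tfrac12\big(|S|^2+|U|^2\big)\Big]+2n\big[\ell\tilde s\sigma-|V|^2\big]+n^2\ell\tilde sh,
\]
where both brackets are nonnegative and
\begin{align*}
 P={}&\tfrac32|S|^2+\tfrac12|U|^2+2\langle U,G\rangle+3|G|^2\\
 &+\big\langle V,2U+3G-(2n+2)S\big\rangle+(n^2+4n)|V|^2\\
 ={}&\tfrac32\big|S-\tfrac23(n+1)V\big|^2+\tfrac12|U+2G+2V|^2+\big|G-\tfrac12V\big|^2+\tfrac{4n^2+32n-35}{12}|V|^2 .
\end{align*}
The form $P$ is positive definite in $(S,U,G,V)$ for every $n\ge1$. Hence
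\begin{equation}\label{div}
 \re X_{\alpha,\ba}\ge c(n)\,\cM .
\end{equation}
Also $e^{2(n-1)f}(|S|^2+|U|^2+|G|^2+|V|^2)\le C\cM$ and $e^{2(n-1)f}|\tilde g|^2=u^2\Phi^2$, so
\begin{equation}\label{Xbound}
 |X|^2\le Cu^2\Phi^2\cM .
\end{equation}
Multiplying \eqref{div} by $\eta^2$, integrating by parts and using \eqref{Xbound} gives \eqref{cacc}.

Next put $\psi=e^{-2f}\overline{\tilde g}$, so that $\Phi^2=\tilde g\psi$. By \eqref{first},
\begin{equation}\label{CR}
 \tilde g_\ba=S_\ba+G_\ba-(n+1)V_\ba,\qquad \psi_\ba=e^{-2f}\big(S_\ba-G_\ba-(n+3)V_\ba\big).
\end{equation}
Thus $|\nabla\Phi|\le Ce^{-f}(|S|+|G|+|V|)$, which implies \eqref{gradPhi}.

\emph{Step 2: continuous $F$.} It suffices to show that $f_0\in W^{1,2}_{loc}$ and that \eqref{div} holds in the sense of distributions. Indeed, \eqref{Xbound} is algebraic, and \eqref{first} and \eqref{CR} then hold a.e.\ because $\tilde h\in C^1$. Both assertions are local.

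Write $F=\tau^{q^*}\beta(\tau)$. Let $\beta_j(\tau)$ be the average of $\beta$ over $[\tau,\tau+1/j]$ against a smooth kernel, and let $F_j=\tau^{q^*}\beta_j$. The $F_j$ are smooth and satisfy \eqref{F}, $0\le F_j\le F$, and $F_j\to F$ locally uniformly. Hence also $\tilde h_j\to\tilde h$ locally uniformly.

Fix $x\in\Omega$ and let $I=[u(x)/2,\,2u(x)]$. Extend $F_j|_I$ to $\mathbb R$ by constants. These extensions are uniformly bounded, and their derivatives are uniformly bounded from above. On a ball $B$ of small radius $\rho$ about $x$, Schauder's fixed point theorem gives a solution $u_j\in u+W^{1,2}_0(B)$ of \eqref{eq} with this nonlinearity. The right sides are uniformly bounded, so $\|u_j-u\|_\infty\le C\rho^2$. For small $\rho$, $u_j$ therefore takes values in the interior of $I$ and is a smooth solution for $F_j$. Testing the difference of the equations with $u_j-u$ gives
\[
 \int_B|\nabla(u_j-u)|^2\le C\int_B(u_j-u)^2+o(1)\le C\rho^2\int_B|\nabla(u_j-u)|^2+o(1).
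\]
So, for small $\rho$, $u_j\to u$ in $W^{1,2}(B)$. Then $F_j(u_j)\to F(u)$ in $L^p(B)$ and $u_j\to u$ in $S^{2,p}_{loc}(B)$, for all $p<\infty$.

By \eqref{cacc} for $u_j$, the densities $\cM_j$ are bounded in $L^1_{loc}(B)$. Hence the corresponding forms $G$ are bounded in $L^2_{loc}(B)$. It follows that $f_0\in W^{1,2}_{loc}(B)$ and that these forms converge weakly in $L^2_{loc}$ to the form $G$ of $u$. All the other factors in \eqref{X} and \eqref{M} converge in every $L^p_{loc}$. So $X$ passes to the limit as a distribution, $\cM$ is lower semicontinuous, and \eqref{div} holds for $u$.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}

We write $\avg{\varphi}{B}=|B|^{-1}\int_B\varphi$. In this section constants depend only on $n$ and $C_0$.

We need three facts about $M$. Baudoin, Bonnefont and Garofalo \cite{BBG} proved that, for every ball $B$ of radius $r$,
\begin{equation}\label{PI}
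 |2B|\le C|B|,\qquad\int_B\big|\varphi-\avg{\varphi}{B}\big|^2\le Cr^2\int_B|\nabla\varphi|^2 .
\end{equation}
By \cite{BBGM}, the distance $d_\theta$ of the Webster metric satisfies
\begin{equation}\label{dist}
 d\le C\max\{d_\theta,\sqrt{d_\theta}\}.
\end{equation}
In both results $C=C(n)$. They imply that doubling holds with the exponent $Q$. This may be known, but we include the short proof at the end of the section.

\begin{lemma}\label{volume}
For $0<r\le R$ we have $|B(x,R)|\le C(R/r)^Q|B(x,r)|$ and $|B(x,R)|\le CR^Q$.
\end{lemma}

It is standard that Lemma \ref{volume} and \eqref{PI} give the local Sobolev inequality with exponent $\frac{2Q}{Q-2}$, and with it the Moser theory; see \cite{SC} and \cite[Chapter 8]{BB}. In particular positive harmonic functions on $M$ are constant, and every $v\ge0$ with $\Delta_bv\le0$ in $2B$ satisfies the weak Harnack inequality
\begin{equation}\label{wH}
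 \avg{v^p}{B}^{1/p}\le C_p\inf_Bv,\qquad 0<p<\tfrac{Q}{Q-2}.
\end{equation}
This applies to $u$, because $F\ge0$. Multiplying the real part of \eqref{feq} by $\varphi^2$ and integrating by parts, we also get the Hardy inequality
\begin{equation}\label{hardy}
 \int(\sigma+h)\varphi^2\le C\int|\nabla\varphi|^2
\end{equation}
for $\varphi\in W^{1,2}$ with compact support in $\Omega$.

For a ball $B$ of radius $r$ put
\begin{gather*}
 m(B)=\inf_Bu,\qquad\cM(B)=\int_B\cM,\qquad\Theta(B)=m(B)^{-1/n}r^{-2},\\
 \Lambda(B)=|B|\,m(B)^{2-2/n}r^{-6},\qquad\Gamma(B)=m(B)^2r^{-2}\int_{\frac13B}\Phi^2 .
\end{gather*}
We have to prove that $\cM(B)\le C\Lambda(B)$. For $0<a<b$ with $\overline{B(x,b)}\subset\Omega$, let
\[
 \capa(x;a,b)=\inf\int u^2\Phi^2|\nabla\eta|^2,
\]
where the infimum is over Lipschitz functions $0\le\eta\le1$ with $\eta=1$ on $B(x,a)$ and $\eta=0$ outside $B(x,b)$. For $B=B(x,r)$ let $\capa(B)=\capa(x;r,2r)$. By \eqref{cacc},
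\begin{equation}\label{Mcap}
 \cM(B(x,a))\le C\capa(x;a,b).
\end{equation}
The proof uses three more lemmas, whose proofs are also postponed. The first says that $\Phi$ can exceed its natural size $\Theta$ only at the expense of $\cM$.

\begin{lemma}\label{excess}
There are constants $A,C$ such that every ball $B$ of radius $r$ with $\overline{2B}\subset\Omega$ satisfies
\[
 \int_B\big(\Phi-A\Theta(B)\big)_+^2\le Cr^2m(B)^{-2}\cM(B).
\]
\end{lemma}

The second builds a cut-off function out of cut-off functions for small balls.

\begin{lemma}\label{glue}
Let $w=b-a$ and $\cA=\{a\le d(x,\cdot)\le b\}$. Let $B_1,\dots,B_N$ be balls of radii $r_i\le w/8$ with $\overline{2B_i}\subset\Omega$. Then
\[
 \capa(x;a,b)\le\frac C{w^2}\Big(\int_{\cA\setminus\bigcup B_i}u^2\Phi^2+\sum_ir_i^2\capa(B_i)\Big).
\]
\end{lemma}

The third is the main step. It bounds the capacity as if $u$ were comparable to its infimum.

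\begin{lemma}\label{key}
There are constants $K_1,K_2$ such that every ball $B$ with $\overline{6B}\subset\Omega$ satisfies
\begin{equation}\label{keyineq}
 \capa(B)\le K_1\cM(3B)+K_2\Gamma(B).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Lemma \ref{excess}, $\Gamma(B')\le C\Lambda(B')+C\cM(B')$. So Lemma \ref{key} gives
\begin{equation}\label{cap2}
 \capa(B')\le C\cM(3B')+C\Lambda(B')\qquad\text{whenever }\overline{6B'}\subset\Omega .
\end{equation}
Let $B=B(x,r)$ with $\overline{4B}\subset\Omega$. Take $r\le a<b\le2r$, $w=b-a$ and $0<\eps\le\frac1{16}$. Choose a maximal $\eps w$-separated subset of $\{a\le d(x,\cdot)\le a+w/2\}$, and let $B_i$ be the balls of radius $\eps w$ about its points. They cover this annulus. The balls $3B_i$ lie in $B(x,b)$ and have bounded overlap. By \eqref{Mcap}, Lemma \ref{glue} and \eqref{cap2},
\[
 \cM(B(x,a))\le C\eps^2\sum_i\capa(B_i)\le C\eps^2\cM(B(x,b))+C\sum_i\Lambda(B_i).
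\]
By \eqref{wH} on $2B$ and Lemma \ref{volume},
\[
 m(B_i)\le\avg{u}{B_i}\le C\Big(\frac r{\eps w}\Big)^Qm(B).
\]
Since $0\le2-\frac2n<2$ and $\sum|B_i|\le C|B|$, we get $\sum\Lambda(B_i)\le C(r/\eps w)^{2Q+6}\Lambda(B)$. Fixing $\eps$ small, we arrive at
\[
 \cM(B(x,a))\le\tfrac12\cM(B(x,b))+C\Big(\frac r{b-a}\Big)^{2Q+6}\Lambda(B),\qquad r\le a<b\le2r .
\]
As $\cM(2B)<\infty$, the usual iteration \cite[Chapter V, Lemma 3.1]{Gi} gives $\cM(B)\le C\Lambda(B)$.
\end{proof}

It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{volume}]
Replacing $\theta$ by $R^{-2}\theta$ preserves our assumptions, divides $d$ by $R$ and divides volumes by $R^Q$. So we may assume $R=1$. On a Sasakian manifold the Ricci tensor of $g_\theta$ differs from the Tanaka--Webster Ricci tensor by a universal bounded term. It is therefore bounded below by $-C(n)$. Writing $B_\theta$ for Riemannian balls, the Bishop--Gromov theorem gives
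\[
 |B(x,1)|\le|B_\theta(x,1)|\le C,\qquad|B_\theta(x,1)|\le Cr^{-(2n+1)}|B_\theta(x,r)| .
\]
The Reeb flow $\phi_t$ is complete and preserves the whole structure. If $\gamma$ is a curve from $x$ of Riemannian length less than $r$ and $t(y)=\int_0^y\theta(\dot\gamma)$, then $y\mapsto\phi_{-t(y)}\gamma(y)$ is a horizontal curve of length less than $r$. Hence $B_\theta(x,r)\subset\bigcup_{|t|<r}\phi_tB(x,r)$. By \eqref{dist}, $\phi_tB(x,r)\subset B(x,Cr)$ for $|t|\le r^2$. So $B_\theta(x,r)$ is covered by the sets $\phi_{jr^2}B(x,Cr)$ with $j\in\mathbb Z$, $|j|\le1/r$. By doubling, $|B_\theta(x,r)|\le Cr^{-1}|B(x,r)|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{excess}]
The hypotheses and the conclusion are unchanged when $\theta$ and $u$ are multiplied by constants and $F$ is changed accordingly. So we may assume $r=1$ and $m(B)=1$. Then $f\ge0$ in $B$. By \eqref{H} and \eqref{htilde} we have $\tilde h(0)\le C$, and therefore $e^{-2f}\tilde h(f)\le C$ in $B$. Put
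\[
 \mu=\avg{\cM}{B}^{1/2},\qquad\bar\Phi=\avg{\Phi}{B}.
\]
By \eqref{M}, \eqref{gradPhi} and \eqref{PI},
\begin{equation}\label{e1}
 \avg{|G|^2+|\nabla\Phi|^2+(\Phi-\bar\Phi)^2}{B}\le C\mu^2 .
\end{equation}
Let $\zeta$ be a standard cut-off function, equal to $1$ on $\frac12B$ and supported in $\frac34B$. By \eqref{hardy} and \eqref{e1},
\begin{equation}\label{e2}
 \int_{\frac34B}\sigma\le C|B|,\qquad\int\zeta^2\Phi^2\sigma\le C(\bar\Phi+\mu)^2|B| .
\end{equation}
To estimate $f_0$ we use an identity from \cite{MO}, which follows from \eqref{feq} and \eqref{first}:
\[
 \re\big(ie^{-2f}f_0f_\alpha\big)_{,\ba}=e^{-2f}\big(s\sigma-nf_0^2-\re G_\ba f_\alpha\big).
\]
Multiply it by $\zeta^2$ and integrate. Since $e^{-2f}s\le\Phi$ and $e^{-f}\le1$ in $B$, Young's inequality, \eqref{e1} and \eqref{e2} give
\[
 \int\zeta^2e^{-2f}f_0^2\le C\int\zeta^2\big(\Phi\sigma+|G|\sqrt\sigma\big)+C\int_{\frac34B}\sigma\le C(1+\bar\Phi+\mu)|B| .
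\]
Now $e^{-f}\Phi\le\sigma+e^{-2f}\tilde h+e^{-f}|f_0|$ in $B$, so
\[
 \avg{e^{-f}\Phi}{\frac12B}\le C(1+\bar\Phi+\mu)^{1/2}.
\]
On the other hand, Jensen's inequality and \eqref{wH} give $\avg{e^{-f}}{\frac12B}\ge\avg{u}{\frac12B}^{-1/n}\ge c$. Therefore
\[
 c\,\bar\Phi\le\avg{e^{-f}\Phi}{\frac12B}+\avg{|\Phi-\bar\Phi|}{\frac12B}\le C(1+\bar\Phi+\mu)^{1/2}+C\mu .
\]
It follows that $\bar\Phi\le A+C\mu$ for some constant $A$. Together with \eqref{e1}, this gives $\avg{(\Phi-A)_+^2}{B}\le C\mu^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
Let $\rho=d(x,\cdot)$, let $x_i$ be the center of $B_i$, and let $\eta_i$ be admissible for $\capa(B_i)$. Define the Lipschitz functions
\[
 \rho_i=\max\{\rho,\ \rho(x_i)+2r_i\}-4r_i\eta_i,\qquad\tilde\rho=\min\{\rho,\rho_1,\dots,\rho_N\}.
\]
Then $\rho-w/2\le\tilde\rho\le\rho$. Outside $2B_i$ we have $\rho_i\ge\rho$. In $2B_i$ we have $\rho_i=\rho(x_i)+2r_i-4r_i\eta_i$, and in particular $\rho_i<\rho$ in $B_i$. Hence the set $\{\tilde\rho=\rho\}$ does not meet $\bigcup B_i$, and $|\nabla\tilde\rho|\le1$ a.e.\ on it. At almost every other point, $\nabla\tilde\rho=-4r_i\nabla\eta_i$ for some $i$. Thus
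\[
 |\nabla\tilde\rho|^2\le\mathbf 1_{M\setminus\bigcup B_i}+16\sum_ir_i^2|\nabla\eta_i|^2\quad\text{a.e.}
\]
Let $\chi$ equal $1$ on $(-\infty,a]$ and $0$ on $[a+w/2,\infty)$, and be linear in between. Then $\eta=\chi(\tilde\rho)$ is admissible for $\capa(x;a,b)$, and $\nabla\eta=0$ outside $\cA$. Taking the infimum over the $\eta_i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $B=B(x,r)$ with $\overline{6B}\subset\Omega$. By \eqref{wH}, $m(B)\le Cm(2B)$. So \eqref{PI} and \eqref{gradPhi} give
\begin{equation}\label{k1}
 m(B)^2r^{-2}\int_{2B}\Phi^2\le C\Gamma(B)+C\cM(3B).
\end{equation}

Fix a compact set $K\subset\Omega$. We prove \eqref{keyineq} for all balls with $\overline{6B}\subset K$, with constants that do not depend on $K$. By uniform continuity there is $r_0>0$ such that $\sup_{2B}u\le2m(B)$ for all such balls of radius $r\le r_0$. For these, a standard cut-off function and \eqref{k1} give \eqref{keyineq}, provided that $K_1,K_2\ge C_1$ for a suitable constant $C_1$. By induction, it now suffices to prove \eqref{keyineq} for $B$ assuming that it holds for all such balls of radius at most $r/2$.

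Let $\eps>0$ be small. It will be fixed at the end, and until then no constant depends on $\eps$, $K_1$ or $K_2$. Put
\[
 m=m(3B),\qquad\Theta=\Theta(3B),\qquad L=\eps^{-2n},\qquad v=u^{-\frac1{2n}}=e^{-f/2}.
\]

\emph{Step 1: a stopping rule.} For $y\in2B$ and $j\ge0$ let $B^j(y)=B(y,2^{-j}\eps r)$. Call this ball \emph{heavy} if
\[
 \avg{\Phi^2}{B^j(y)}\ge(2A\Theta)^2,
\]
with $A$ as in Lemma \ref{excess}. Note that $|\nabla v|^2=\frac12e^{-f}\sigma\le\Phi$. So if $B^j(y)$ is not heavy, then \eqref{PI} gives
\[
 \big|\avg{v}{B^j(y)}-\avg{v}{B^{j+1}(y)}\big|\le C2^{-j}\eps r\,\Theta^{1/2}\le C2^{-j}\eps\,m^{-\frac1{2n}} .
\]
Consequently there is a constant $C_2$ such that, if none of $B^0(y),\dots,B^{j-1}(y)$ is heavy, then
\begin{equation}\label{k2}
 \avg{v}{B^j(y)}\ge\avg{v}{B^0(y)}-C_2\,\eps\,m^{-\frac1{2n}} .
\end{equation}

\emph{Step 2: choice of an annulus.} Call $y\in2B$ \emph{high} if
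\[
 \avg{v}{B^0(y)}\le(C_2+2)\,\eps\,m^{-\frac1{2n}} .
\]
Let $p=\frac{Q-1/2}{2n}<\frac Q{Q-2}$. If $y$ is high, Jensen's inequality and Lemma \ref{volume} give
\[
 \int_{B^0(y)}u^p\ge|B^0(y)|\,\avg{v}{B^0(y)}^{-2np}\ge c\,\eps^{Q-2np}m^p|B|=c\,\eps^{1/2}m^p|B| .
\]
But $\int_{3B}u^p\le Cm^p|B|$ by \eqref{wH}. So a $2\eps r$-separated set of high points has at most $C\eps^{-1/2}$ elements. The distances from $x$ to the high points therefore lie in at most $C\eps^{-1/2}$ intervals of length $4\eps r$. If $\eps$ is small, we can find $r<a<b<2r$ with
\[
 w=b-a\ge c\,\eps^{1/2}r
\]
such that $\cA=\{a\le d(x,\cdot)\le b\}$ contains no high point.

\emph{Step 3: covering the peaks.} Let $y$ belong to the compact set $\cA\cap\{u\ge Lm\}$, so that $v(y)\le\eps m^{-1/2n}$. Some $B^j(y)$ is heavy. Otherwise, since $y$ is not high, letting $j\to\infty$ in \eqref{k2} would give $v(y)\ge2\eps m^{-1/2n}$. For the first heavy ball, \eqref{k2} gives $\avg{v}{B^j(y)}\ge2\eps m^{-1/2n}$, and hence $m(B^j(y))\le Lm$.

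By compactness and Vitali's lemma, there are finitely many disjoint balls $B_i'$ of this kind such that the balls $B_i=3B_i'$ cover $\cA\cap\{u\ge Lm\}$. They satisfy $m(B_i)\le Lm$. For small $\eps$ their radii satisfy $r_i\le3\eps r\le w/8$, and $3B_i\subset3B$, $6B_i\subset6B$. In particular \eqref{keyineq} holds for each $B_i$.

Since $B_i'$ is heavy, $\int_{B_i'}\Phi^2\le4\int_{B_i'}(\Phi-A\Theta)_+^2$. By disjointness and Lemma \ref{excess} applied to $3B$,
\begin{equation}\label{k3}
 \sum_ir_i^2\,\Gamma(B_i)\le4L^2m^2\int_{3B}(\Phi-A\Theta)_+^2\le CL^2r^2\cM(3B).
\end{equation}
For each $j$, the balls $3B_i$ with $r_i=3\cdot2^{-j}\eps r$ have bounded overlap, by doubling and the disjointness of the $B_i'$. Summing over $j$, we obtain
\begin{equation}\label{k4}
 \sum_ir_i^2\,\cM(3B_i)\le C\eps^2r^2\cM(3B).
\end{equation}

\emph{Step 4: conclusion.} On $\cA\setminus\bigcup B_i$ we have $u<Lm\le Lm(B)$. So Lemma \ref{glue} and the induction hypothesis give
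\[
 \capa(B)\le\frac C{\eps r^2}\Big(L^2m(B)^2\int_{2B}\Phi^2+K_1\sum_ir_i^2\cM(3B_i)+K_2\sum_ir_i^2\Gamma(B_i)\Big).
\]
By \eqref{k1}, \eqref{k3} and \eqref{k4}, there is a constant $C_3\ge C_1$ such that
\[
 \capa(B)\le\frac{C_3L^2}\eps\,\Gamma(B)+\Big(C_3\eps K_1+\frac{C_3L^2}\eps(1+K_2)\Big)\cM(3B).
\]
Note that the coefficient of $\Gamma(B)$ involves neither $K_1$ nor $K_2$. Fix $\eps\le1/(2C_3)$, small enough for Steps 2 and 3, and take
\[
 K_2=C_3L^2/\eps,\qquad K_1=2K_2(1+K_2).
\]
Then the last inequality implies \eqref{keyineq}, and the induction is complete.
\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Assume that $u$ is not constant. We show that (ii) holds. Fix $x\in M$ and write $B_R=B(x,R)$.

\emph{Step 1: $F(u)\ge0$.} This is the usual Keller--Osserman argument. Suppose that $F(\tau_0)<0$. By \eqref{F}, $F(\tau)\le-c\tau^{q^*}$ for $\tau\ge\tau_0$. Let $v=(u-\tau_0)_+$, and let $\zeta$ be a standard cut-off function for $B_R\subset B_{2R}$. Testing \eqref{eq} with $\zeta^{3n+2}v^2$ gives
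\[
 \int\zeta^{3n+2}v^{q^*+2}\le CR^{-2}\int\zeta^{3n}v^3 .
\]
By H\"older's inequality and Lemma \ref{volume},
\[
 \int_{B_R}v^{q^*+2}\le CR^{-(3n+2)}|B_{2R}|\le CR^{-n}.
\]
Hence $u\le\tau_0$. Since the set $\{F<0\}$ is open, it follows that $F(u)\ge0$ everywhere. We may therefore replace $F$ by $F_+$, which still satisfies \eqref{F}. Then $u$ is superharmonic, and $F(u)\not\equiv0$ because positive harmonic functions are constant. Inequality \eqref{hardy}, whose proof does not involve $\tilde h$, gives
\begin{equation}\label{avgF}
 \avg{F(u)/u}{B}\le Cr^{-2}\quad\text{for every ball $B$ of radius $r$.}
\end{equation}

\emph{Step 2: $\inf_Mu=0$.} Suppose that $m_\infty=\inf_Mu>0$. Then $F(m_\infty)>0$, since otherwise \eqref{F} would give $F(u)\equiv0$. By \eqref{wH}, $\avg{u-m_\infty}{B_R}\to0$ as $R\to\infty$. So $F(u)/u\ge c>0$ on at least half of $B_R$ for all large $R$, which contradicts \eqref{avgF}.

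\emph{Step 3: condition \eqref{H} holds.} By \eqref{wH} there is $C_4\ge1$ such that $u\le C_4m(B)$ on at least half of any ball $B$. Let $B=B(y,r)$ and $0<\tau\le m(B)$. The function $R\mapsto m(B(y,R))$ is continuous and tends to $0$. So there is $R\ge r$ with $m(B(y,R))=\tau/C_4$. On at least half of $B(y,R)$ we then have $\tau/C_4\le u\le\tau$, and there, by \eqref{F},
\[
 F(u)/u\ge C_4^{-2/n}F(\tau)/\tau .
\]
Now \eqref{avgF} gives $F(\tau)/\tau\le CR^{-2}\le Cr^{-2}$. This is \eqref{H}.

\emph{Step 4: $\cM=0$.} Since $F\not\equiv0$, \eqref{F} gives $F(\tau)\ge c\tau^{q^*}$ for small $\tau$. Taking $\tau=m(B_R)$ in \eqref{H}, we get $m(B_R)\le CR^{-n}$ for large $R$. By Theorem \ref{Thm3} and Lemma \ref{volume},
\[
 \int_{B_R}\cM\le CR^{2n+2}\,R^{-6}\,R^{-(2n-2)}=CR^{-2}.
\]
So $\cM=0$ a.e.

\emph{Step 5: rigidity.} For the critical power, conclusions of this kind are drawn in \cite{JL,CMRW}; we give a direct argument. Since $\tilde s>0$, the tensors $D_{\alpha\beta}$, $E_{\alpha\bb}$ and $G_\alpha$ vanish, and $\ell(f)\nabla f=0$. A primitive of $\ell$ is then constant on the nondegenerate interval $f(M)$, so $\ell=0$ there. By \eqref{ode}, $h(\xi)=\tilde h(\xi)=ce^{2\xi}$ on $f(M)$ for some $c>0$. Thus $F(\tau)=c\tau^{q^*}$ on the range of $u$, and $u$ is smooth. Replacing $u$ by $c^{n/2}u$, we may assume $c=1$.

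By \eqref{gradPhi}, $\Phi$ is a positive constant, which we call $1/\lambda$. Put
\[
 W=1/g=\lambda^2e^{-2f}\bar g .
\]
By \eqref{CR} we have $g_\ba=0$. Hence $W_\ba=0$ and $W_\alpha=-2f_\alpha W$. Differentiating once more,
\[
 W_{\alpha\beta}=-2D_{\alpha\beta}W=0,\qquad W_{\alpha\bb}=-2f_{\alpha\bb}W=2\delta_{\alpha\bb},
\]
and \eqref{comm} gives $W_0=-i$. Write $W=\varphi-it$ with $\varphi$ and $t$ real. Then
\[
 Tt=1,\qquad T\varphi=0,\qquad\varphi_{\alpha\beta}=0,\qquad\varphi_{\alpha\bb}=\delta_{\alpha\bb}.
\]
Since $T$ is complete and $Tt=1$, we have $M=N\times\mathbb R$, where $N$ is the space of Reeb orbits and $T=\partial_t$. The Sasakian structure induces a K\"ahler metric on $N$. It is complete, because $M\to N$ is a Riemannian submersion. The function $\varphi$ descends to $N$, and its Hessian equals the metric. By Tashiro's theorem \cite{Ta}, $N$ is flat $\mathbb C^n$, and $\varphi=|z|^2+\text{const}$ in linear coordinates for which the $\partial_{z^\alpha}$ are unitary.

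The horizontal lift of $\partial_{z^\alpha}$ has the form $Z_\alpha=\partial_{z^\alpha}+a_\alpha\partial_t$, and $W_\ba=0$ forces $a_\alpha=i\bar z^\alpha$. So $M$ is $\HH^n$ with its standard structure. Finally, $e^{f}=\lambda/|W|$ and
\[
 \varphi=|W|^2\re g=|W|^2\big(\sigma+e^{2f}\big)=\tfrac14W_\alpha\overline{W_\alpha}+\lambda^2=|z|^2+\lambda^2 .
\]
Hence $u=\lambda^n\big|\lambda^2+|z|^2-it\big|^{-n}$. Undoing the normalization $c=1$ gives \eqref{bubble}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Here $h=u^{q-1}$. Applying \eqref{hardy} to a standard cut-off function gives
\begin{equation}\label{inf}
 m(B')^{q-1}\le C(n)\,r'^{-2}
\end{equation}
for every ball $B'$ of radius $r'$ with $\overline{B'}\subset\Omega$. So \eqref{H} holds with $C_0=C(n)$. By \eqref{htilde},
\[
 \ell=\frac{n(q^*-q)}{nq+1}\,h,\qquad\text{and so}\qquad\cM\ge e^{2(n-1)f}\ell h^2\ge\frac{n(q^*-q)}{n+3}\,u^{3q-q^*}.
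\]
The first inequality in \eqref{sub} now follows from Theorem \ref{Thm3}. Put
\[
 \nu=\frac{3q-q^*}{q-1}=3+\frac{2-2/n}{q-1}\ge n+2>\frac Q2 .
\]
By that inequality and \eqref{inf}, $r^2\avg{h^\nu}{B}^{1/\nu}\le C(n,q)$. As in \cite{MO}, we regard \eqref{eq} as the linear equation $-\Delta_bu=2n^2hu$. Moser's local boundedness estimate, \eqref{wH} and \eqref{inf} then give
\[
 u(x)\le C\avg{u}{B}\le Cm(B)\le C(n,q)\,r^{-\frac2{q-1}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} F. Baudoin, M. Bonnefont and N. Garofalo, A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality, Math. Ann. {\bf 358} (2014), 833--860.

\bibitem{BBGM} F. Baudoin, M. Bonnefont, N. Garofalo and I. H. Munive, Volume and distance comparison theorems for sub-Riemannian manifolds, J. Funct. Anal. {\bf 267} (2014), 2005--2027.

\bibitem{BCC} I. Birindelli, I. Capuzzo Dolcetta and A. Cutr\`i, Liouville theorems for semilinear equations on the Heisenberg group, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 14} (1997), 295--308.

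\bibitem{BB} A. Bj\"orn and J. Bj\"orn, Nonlinear Potential Theory on Metric Spaces, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{CLMR} G. Catino, Y.Y. Li, D. D. Monticelli and A. Roncoroni, A Liouville theorem in the Heisenberg group, arXiv:2310.10469.

\bibitem{CMRW} G. Catino, D. D. Monticelli, A. Roncoroni and X. Wang, Liouville theorems on pseudohermitian manifolds with nonnegative Tanaka--Webster curvature, arXiv:2412.08500.

\bibitem{FV} J. Flynn and J. V\'etois, Liouville-type results for the CR Yamabe equation in the Heisenberg group, arXiv:2310.14048.

\bibitem{FS} G. B. Folland and E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, Comm. Pure Appl. Math. {\bf 27} (1974), 429--522.

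\bibitem{Gi} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{JL} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. {\bf 1} (1988), 1--13.

\bibitem{Lee} J. M. Lee, Pseudo-Einstein structures on CR manifolds, Amer. J. Math. {\bf 110} (1988), 157--178.

\bibitem{Li} J. Li, Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group, arXiv:2608.10642.

\bibitem{LLM} J.-H. Li, Y.-L. Liu and X.-N. Ma, Classification of positive entire solutions of the critical CR Yamabe equation on the Heisenberg group, preprint, 2026.

\bibitem{LZ} Y.Y. Li and L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. {\bf 90} (2003), 27--87.

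\bibitem{MO} X.-N. Ma and Q. Ou, A Liouville theorem for a class semilinear elliptic equations on the Heisenberg group, Adv. Math. {\bf 413} (2023), 108851; arXiv:2011.07749.

\bibitem{Rie} Rigidity for the critical $p$-Laplace equation on Riemannian manifolds, preprint, arXiv:2612.13249.

\bibitem{RS} L. P. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta Math. {\bf 137} (1976), 247--320.

\bibitem{SC} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, Internat. Math. Res. Notices (1992), no. 2, 27--38.

\bibitem{Ta} Y. Tashiro, Complete Riemannian manifolds and some vector fields, Trans. Amer. Math. Soc. {\bf 117} (1965), 251--275.

\bibitem{Yu} X. Yu, Liouville type theorem in the Heisenberg group with general nonlinearity, J. Differential Equations {\bf 254} (2013), 2173--2182.

\bibitem{Z1} B. Zhao, Liouville type results for semilinear elliptic equation and inequality on Sasakian manifolds, arXiv:2507.09130.

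\bibitem{Z2} B. Zhao, A Liouville theorem for the CR Yamabe type equation on Sasakian manifolds, arXiv:2510.06779.

\end{thebibliography}
\end{document}
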